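# Exponentially many almost bent functions: a classification of the Bracken–Byrne–Markin–McGuire family and its extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We place the APN quadrinomials of Bracken, Byrne, Markin and McGuire, the functions of Li, Zhou, Li and Qu, and the triprojective functions of Göloğlu and Kölsch in one family on $\mathbb F_2^{3m}$. We give a necessary and sufficient condition for a member to be APN. For every $m\ge3$ we classify the APN members up to CCZ-equivalence. There are exactly
$$\varphi(m)\Big(1+\frac1m\sum_{d\mid m}\varphi(d)2^{m/d}\Big)$$
classes. For odd $m$ these functions are almost bent, and we obtain what appears to be the first exponential lower bound on the number of inequivalent APN functions in odd dimension. We also answer an existence question of Li, Zhou, Li and Qu for all parameters. No proof uses a computer.

## 1. Introduction

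Throughout, $q=2^m$, $n=3m$, $K=\mathbb F_q$ and $E=\mathbb F_{q^3}$. We write $\operatorname{Nm}$ for the norm from $E$ to $K$, and $\varphi$ for Euler's function.

A quadratic function $F$ between $n$-dimensional $\mathbb F_2$-spaces has the biadditive *polar form*
$$B(x,y)=F(x+y)+F(x)+F(y)+F(0).$$
It is *almost perfect nonlinear* (APN) if and only if, for each $x\neq0$, the only solutions of $B(x,y)=0$ are $y=0$ and $y=x$. It is *almost bent* if all Walsh coefficients of its nonzero components lie in $\{0,\pm2^{(n+1)/2}\}$. EA- and CCZ-equivalence are defined as in [2].

### 1.1 Previous results

Bracken, Byrne, Markin and McGuire [2] proved that
$$u^{q}x^{q^2+2^{m+s}}+ux^{2^s+1}+vx^{q^2+1}+wu^{q+1}x^{2^{m+s}+2^s}\tag{1}$$
is APN on $E$ if $3\mid m+s$, $\gcd(s,3m)=\gcd(3,m)=1$, $u$ is primitive, and $v,w\in K$ satisfy $vw\ne1$. Their evidence for inequivalence is a computation with four functions in dimension 12. Bracken and Zha [3] found the Walsh spectrum of (1).

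Li, Zhou, Li and Qu [9] extended the construction. They showed that
$$(x^{2^{m+s}}+\mu x^{2^s}+x)^{q+1}+tx^{q+1}\qquad(t\in K^*,\ \gcd(s,m)=1)\tag{2}$$
is APN if $\operatorname{Nm}(\mu)\ne1$ and $x^{2^{m+s}}+\mu x^{2^s}+x$ permutes $E$. They asked whether such a $\mu$ exists for all $m\ge3$ and all $s$ coprime to $m$. Bartoli, Calderini, Polverino and Zullo [1] proved this for $s=1$, using the Lang–Weil bound and a computer check, and for certain other pairs $(m,s)$.

In 2026, Göloğlu and Kölsch [7] constructed triprojective APN functions in every dimension $3m$ with $m>1$. The preprint [4] classifies triprojective APN functions by means of associated semilinear maps. These functions are the case $v=w=0$ below, for which I claim no novelty.

In even dimension $2k$, Kaspers and Zhou [8] proved that there are at least $\frac{\varphi(k)}2\lceil\frac{2^k+1}{3k}\rceil$ inequivalent APN functions; see also [6]. They posed the problem of finding a lower bound in odd dimension. The counts I know of in odd dimension come from power functions and triprojective functions, and are at most linear in $n$. I know of no earlier superpolynomial bound for any infinite set of odd $n$.

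### 1.2 New results

Let $V$ be a three-dimensional $K$-space and let $W=\Lambda^2V$, which also has dimension three. Fix a map $Q:V\to W$ with
$$Q(x+y)+Q(x)+Q(y)=x\wedge y,$$
for example $Q(\sum x_ie_i)=\sum_{i<j}x_ix_j\,e_i\wedge e_j$. Two choices of $Q$ differ by an additive map, so the choice does not matter up to EA-equivalence.

Let $\sigma\in\operatorname{Aut}K$, and let $T:V\to V$ be $\sigma$-semilinear: $T$ is additive and $T(\lambda x)=\lambda^\sigma Tx$. For $v,w\in K$ put
$$F_{T,v,w}(x)=x\wedge Tx+v\,Q(x)+w\,Q(Tx).$$
Section 2 shows that this family contains (1), (2) and the functions of [7].

Call $T$ *admissible* if $\sigma$ generates $\operatorname{Aut}K$ and both $T$ and $T+1$ are bijective.

**Theorem 1.** Let $m\ge2$. Then $F_{T,v,w}$ is APN if and only if $T$ is admissible and $vw\ne1$. In that case it is almost bent for odd $m$. For even $m$, the Walsh coefficients of its nonzero components lie in $\{0,\pm2^{n/2},\pm2^{n/2+1}\}$.

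If $T$ is admissible, the $K$-linear map $T^m$ has characteristic polynomial $\chi_T=X^3+X+1$ or $\chi_T=X^3+X^2+1$. Both occur for every $m$ and every generator $\sigma$ (Lemma 7). Call $T$ *normalised* if it is admissible and $\chi_T=X^3+X+1$. Exactly one of $T$ and $T^{-1}$ is normalised, and
$$F_{T,v,w}\circ T^{-1}=F_{T^{-1},w,v}.\tag{3}$$
So it suffices to classify the functions with normalised $T$. This is the main result.

**Theorem 2.** Let $m\ge3$. Let $T,T'$ be normalised, with field automorphisms $\sigma,\sigma'$, and let $vw\neq1$ and $v'w'\ne1$. Then $F_{T,v,w}$ and $F_{T',v',w'}$ are CCZ-equivalent if and only if $\sigma'=\sigma$ and
$$(v',w')=(\kappa v^\rho,\ \kappa^{-1}w^\rho)\quad\text{for some }\kappa\in K^*,\ \rho\in\operatorname{Aut}K.\tag{4}$$
The APN functions $F_{T,v,w}$ therefore form exactly
$$M(m)=\varphi(m)\Big(1+\frac1m\sum_{d\mid m}\varphi(d)2^{m/d}\Big)$$
CCZ-classes. None of these classes contains a power function.

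| $n=3m$ | 9 | 12 | 15 | 18 | 21 | 27 | 33 | 39 |
|---|---|---|---|---|---|---|---|---|
| $M(m)$ | 10 | 14 | 36 | 30 | 126 | 366 | 1890 | 7596 |

Theorems 1 and 2 give an exponential answer to the problem of Kaspers and Zhou for odd multiples of three.

**Corollary 3.** For every odd $n=3m\ge9$ there are more than $\frac{\varphi(m)}{m}\,2^{n/3}$ pairwise CCZ-inequivalent almost bent functions on $\mathbb F_2^n$.

For the original quadrinomials we obtain a sharp form of the main theorem of [2].

**Corollary 4.** Let $m\ge2$, $s\in\mathbb Z$, $u\in E$ and $v,w\in K$.

1. The function (1) is APN if and only if $\gcd(s,m)=1$, $3\mid m+s$, $u$ is not a seventh power in $E$, and $vw\ne1$.
2. If $m\ge4$ and $3\nmid m$, the APN functions of [2] form exactly $M(m)$ CCZ-classes. For fixed $s$ and $u$, two of them are equivalent if and only if (4) holds.

Finally, we answer the question of [9] in full.

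**Theorem 5.** For all $m\ge3$ and all $s$ coprime to $m$, there is $\mu\in E$ with $\operatorname{Nm}(\mu)\ne1$ such that $x^{2^{m+s}}+\mu x^{2^s}+x$ permutes $E$.

The sufficiency part of Theorem 1 unifies the constructions of [2], [7] and [9]. I do not claim that it produces classes outside their union. The main new contributions are the classification, the resulting exponential bound, and Theorem 5.

Most members of the family have a polar form with only seven automorphisms (Section 5). The group-theoretic method of [6], which needs a large cyclic group of automorphisms, therefore does not apply to them. We instead recover the $K$-structure of $V$ from the derivatives of small rank, after extending scalars.

## 2. The family and the APN criterion

The polar form of $F_{T,v,w}$ is
$$\begin{aligned}B(x,y)&=x\wedge Ty+Tx\wedge y+v\,x\wedge y+w\,Tx\wedge Ty\\&=(Tx+vx)\wedge y+(x+wTx)\wedge Ty.\end{aligned}\tag{5}$$

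### 2.1 The three known families

Take $V=E$. The $K$-linear map $W\to E$ given by $x\wedge y\mapsto xy^{q^2}+x^{q^2}y$ is bijective. Indeed, every element of $W$ has the form $x\wedge y$, and its image vanishes only if $x,y$ are $K$-dependent. With this identification, take
$$Q(x)=x^{q^2+1},\qquad Tx=u^qx^{2^{m+s}}.\tag{6}$$
Then $F_{T,v,w}$ is exactly (1).

Next use the identification $x\wedge y\mapsto xy^q+x^qy$, with $Q(x)=x^{q+1}$ and $Tx=x^{2^{m+s}}+\mu x^{2^s}$. Then (2) is $F_{T,1+t,1}$. This $T$ is bijective exactly when $\operatorname{Nm}(\mu)\ne1$.

Finally, the three coordinates of the function in [7, Theorem 1.3] are the $2\times2$ minors of
$$\begin{pmatrix}x+by&y&z\\ cx^\sigma+ay^\sigma&z^\sigma&x^\sigma\end{pmatrix}.$$
Taking the first row as the new variable gives a function $F_{T,0,0}$.

### 2.2 Proof of Theorem 1

If $\sigma$ generates $\operatorname{Aut}K$, the endomorphism $\lambda\mapsto\lambda/\lambda^\sigma$ of $K^*$ is injective, hence bijective. Below, lines and planes are $K$-subspaces of dimension one and two.

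**Lemma 6.** An admissible $T$ has no invariant line and no invariant plane.

*Proof.* Suppose $Tx=\kappa x$ with $x\ne0$. Then $\kappa\ne0$. Choosing $\lambda$ with $\lambda/\lambda^\sigma=\kappa$ gives $T(\lambda x)=\lambda x$, a contradiction. So there is no invariant line, and the additive map $T+\kappa$ is bijective for every $\kappa\in K$.

Suppose $P$ is an invariant plane. Since $V/P$ is one-dimensional, some $T+\kappa$ has a nonzero kernel on $V/P$. It is then not surjective on $V/P$, hence not surjective on $V$. This is a contradiction. ∎

**Necessity.** By (5),
$$B(x,\lambda x)=(\lambda+\lambda^\sigma)\,x\wedge Tx.\tag{7}$$
If the function is APN, this is nonzero whenever $x\ne0$ and $\lambda\notin\mathbb F_2$. So $\sigma$ has fixed field $\mathbb F_2$, and $x,Tx$ are independent for all $x\ne0$. Thus $T$ is admissible.

If $vw=1$, then $B(x,y)=v\,(x+wTx)\wedge(y+wTy)$. Since $1+wT$ is bijective, $B(x,\cdot)$ has $q>2$ zeros for each $x\ne0$. Hence $vw\ne1$.

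**Sufficiency.** Let $x\ne0$ and put
$$p=Tx+vx,\qquad r=x+wTx.$$
Since $vw\ne1$, these form a basis of the plane $P=\langle x,Tx\rangle$. Suppose $B(x,y)=0$, that is, $p\wedge y=r\wedge Ty$. Wedging with $r$ gives $y\in P$, and wedging with $p$ gives $Ty\in P$.

If $y\notin Kx$, then $P=\langle x,y\rangle$ is invariant, contrary to Lemma 6. So $y=\lambda x$, and (7) gives $\lambda\in\mathbb F_2$.

**Walsh coefficients.** If the polar form of a quadratic Boolean function in $n$ variables has a radical of dimension $d$, then $d\equiv n\pmod 2$ and its Walsh coefficients lie in $\{0,\pm2^{(n+d)/2}\}$. So it suffices to prove $d\le2$ for every nonzero component.

Identify $\Lambda^3V$ with $K$ so that $Tx\wedge Ty\wedge Tz=(x\wedge y\wedge z)^\sigma$. Any identification can be rescaled to satisfy this, because $\lambda\mapsto\lambda/\lambda^\sigma$ is surjective.

Every nonzero $\mathbb F_2$-linear form on $W$ is $\omega\mapsto\operatorname{Tr}(Tc\wedge\omega)$ for some $c\ne0$, where $\operatorname{Tr}$ is the absolute trace of $K$. With $p,r$ as above,
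$$\operatorname{Tr}\big(Tc\wedge B(x,y)\big)=\operatorname{Tr}\big((Tc\wedge p+c\wedge T^{-1}r)\wedge y\big).$$
So $x$ is in the radical if and only if $Tc\wedge p=c\wedge T^{-1}r$. Wedging with $c$ and with $Tc$ shows that $p$ and $T^{-1}r$ then lie in $\langle c,Tc\rangle$. Comparing coefficients gives
$$p=\lambda c+\alpha Tc,\qquad T^{-1}r=\beta c+\lambda Tc,\qquad r=\beta^\sigma Tc+\lambda^\sigma T^2c$$
for some $\alpha,\beta,\lambda\in K$.

Put $\delta=1+vw$, so that $\delta x=r+wp$ and $\delta Tx=p+vr$. If $\lambda=0$, then $x$ and $Tx$ both lie in $K\,Tc$, so $x=0$. Thus the additive map $x\mapsto\lambda$ is injective on the radical.

By Lemma 6, $c,Tc,T^2c$ is a basis of $V$. In this basis the last coordinate of $x$ is $\lambda^\sigma/\delta$, and the first coordinate of $Tx$ is $\lambda/\delta$. If $\gamma$ is the first coordinate of $T^3c$, it follows that
$$\gamma\,(\lambda^\sigma/\delta)^\sigma=\lambda/\delta.$$
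The ratio of two nonzero solutions $\lambda$ is fixed by $\sigma^2$, so it lies in $\mathbb F_4$. Hence there are at most four solutions, and $d\le2$. ∎

## 3. Admissible semilinear maps

We use the following standard consequence of the linear independence of field automorphisms. Every additive map between finite-dimensional $K$-spaces is uniquely a sum of $\rho$-semilinear maps, one for each $\rho\in\operatorname{Aut}K$. Likewise, every biadditive map is uniquely a sum of components of *type* $(\rho_1,\rho_2)$, meaning $\rho_1$-semilinear in the first variable and $\rho_2$-semilinear in the second.

The next lemma is classical (see [5]) and is also used in [4]. We include a proof.

**Lemma 7.** Fix a generator $\sigma$ of $\operatorname{Aut}K$.

1. If $T$ is admissible, then $\chi_T$ is one of the two irreducible cubics over $\mathbb F_2$.
2. Each of these cubics is $\chi_T$ for exactly one $\mathrm{GL}(V)$-conjugacy class of admissible $\sigma$-semilinear maps $T$. The centraliser of such a $T$ in $\mathrm{GL}(V)$ has order 7.
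3. If $T$ is normalised, so are $\kappa T$ and $ATA^{-1}$, for all $\kappa\in K^*$ and all semilinear bijections $A$.

*Proof.* (1) The linear map $T^m$ commutes with $T$, so its matrix is similar to its $\sigma$-conjugate. Hence $\chi_T\in\mathbb F_2[X]$. Clearly $\chi_T(0)\ne0$.

If $T^mx=x$ with $x\ne0$, then $\sum_{i=0}^{m-1}\lambda^{\sigma^i}T^ix$ is fixed by $T$. It is nonzero for some $\lambda$, by independence of automorphisms. This is impossible, so $\chi_T(1)\ne0$.

(2) Let $\chi\in\mathbb F_2[X]$ be an irreducible cubic. A $\sigma$-semilinear $T$ with $\chi(T^m)=0$ is admissible, because $\chi(0)=\chi(1)=1$, and it has $\chi_T=\chi$. So the pairs $(V,T)$ in question are exactly the modules with $q^3=8^m$ elements over the ring
$$\mathcal R=K[t;\sigma]/(\chi(t^m)),\qquad t\lambda=\lambda^\sigma t.$$

Write $\mathcal R=\bigoplus_{i=0}^{m-1}\mathcal Dt^i$, where $\mathcal D=K[X]/(\chi)$ and $X=t^m$. Conjugation by $\lambda\in K^*$ acts on $\mathcal Dt^i$ as multiplication by $\lambda/\lambda^{\sigma^i}$, and these $m$ characters are distinct. So the centre lies in $\mathcal D$, and every ideal is the sum of its intersections with the $\mathcal Dt^i$.

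The element $t$ is a unit, and conjugation by $t$ applies $\sigma$ to the coefficients of elements of $\mathcal D$. Since $\chi$ is irreducible over $\mathbb F_2$, the ring $\mathcal D$ has no nontrivial $\sigma$-stable ideal. Hence $\mathcal R$ is simple with centre $\mathbb F_8$.

As $|\mathcal R|=8^{m^2}$, Wedderburn's theorems show that $\mathcal R$ is the ring of $m\times m$ matrices over $\mathbb F_8$. This ring has exactly one module of size $8^m$ up to isomorphism, and that module has automorphism group $\mathbb F_8^*$.

(3) We have $(\kappa T)^m=T^m$, since $\kappa$ has norm 1 over $\mathbb F_2$. Conjugation by $A$ preserves both $\sigma$ and the identity $\chi_T(T^m)=0$. ∎

## 4. Every equivalence is semilinear

In this section $m\ge3$, $T$ is admissible, and $vw\ne1$. An *isomorphism* from a polar form $B$ to a polar form $B'$ is a pair $(A,C)$ of additive bijections with
$$B'(Ax,Ay)=C\,B(x,y).$$
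We shall prove that $A$ must be semilinear over $K$.

### 4.1 Extension of scalars

Put $N=T^m$ and
$$\widetilde V=\{(x_i)_{i\in\mathbb Z}:x_i\in V,\ x_{i+m}=Nx_i\}.$$
This is a $K$-space of dimension $3m$. The map
$$K\otimes_{\mathbb F_2}V\to\widetilde V,\qquad\lambda\otimes z\mapsto(\lambda T^iz)_i$$
is a $K$-linear isomorphism. Indeed, the dimensions agree, and if a linear form $\sum_{i=0}^{m-1}\ell_i(x_i)$ vanishes on the image, then $\sum\ell_iT^i=0$. The summands have different field automorphisms, so all $\ell_i=0$.

Let $S=\Lambda^2T$, so that $S(x\wedge y)=Tx\wedge Ty$. Using $S$, identify $K\otimes_{\mathbb F_2}W$ with a space of sequences in the same way. Put $v_i=v^{\sigma^i}$ and $w_i=w^{\sigma^i}$. Applying $S^i$ to (5) shows that the $K$-bilinear extension of $B$ is
$$\widetilde B(x,y)_i=p_i\wedge y_i+r_i\wedge y_{i+1},\qquad p_i=x_{i+1}+v_ix_i,\quad r_i=x_i+w_ix_{i+1}.\tag{8}$$
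Since $v_iw_i\ne1$, we have $\langle p_i,r_i\rangle=\langle x_i,x_{i+1}\rangle$.

For $x\in\widetilde V$, let $\operatorname{rk}(x)$ be the rank of the $K$-linear map $y\mapsto\widetilde B(x,y)$. Let $V_i$ be the three-dimensional space of sequences supported on the residue class of $i$ modulo $m$. Then $\widetilde V=\bigoplus_{i\bmod m}V_i$, and correspondingly $\widetilde V^*=\bigoplus_{i\bmod m} V_i^*$.

### 4.2 The subspaces of small rank

**Proposition 8.** The three-dimensional subspaces of $\widetilde V$ on which $\operatorname{rk}\le4$ are exactly $V_0,\dots,V_{m-1}$.

*Proof.* Call the expression (8), as a function of $y$, *row $i$*. If $x\in V_i$, only rows $i-1$ and $i$ (modulo $m$) can be nonzero. Both take values in the plane $x_i\wedge V$, so $\operatorname{rk}(x)\le4$.

For the converse, fix $x$ with $\operatorname{rk}(x)\le4$. Let $R_i\subseteq V_i^*\oplus V_{i+1}^*$ be the space of linear forms $y\mapsto\ell(\widetilde B(x,y)_i)$ with $\ell\in W^*$. Then $\operatorname{rk}(x)=\dim\sum_iR_i$. We use two facts.

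- **(a)** If $x_i,x_{i+1}$ are independent, then $p_i\wedge V$ and $r_i\wedge V$ are distinct planes of $W$. So $\dim R_i=3$, and $R_i$ meets each of $V_i^*$ and $V_{i+1}^*$ in dimension one.
- **(b)** If $x_i,x_{i+1}$ span a line $Ke$, then row $i$ is $e\wedge(\alpha y_i+\beta y_{i+1})$ with $(\alpha,\beta)\ne(0,0)$. So $\dim R_i=2$. If $R_i$ meets $V_i^*$ or $V_{i+1}^*$ nontrivially, it is contained in that space.

*Step 1: consecutive terms of $x$ are dependent.*

Suppose not. After shifting the indices, assume that $x_0,x_1$ are independent. Since $m\ge3$, we have $R_0\cap R_1\subseteq R_0\cap V_1^*$, which has dimension one by (a).

Now $R_1\ne0$ and $\dim(R_0+R_1)\le4$. Hence $\dim R_1=2$ and $R_0\cap R_1\ne0$. By (b), $R_1\subseteq V_1^*$. In the same way, $\dim R_{-1}=2$ and $R_{-1}\subseteq V_0^*$, so row $-1$ is a multiple of $x_0\wedge y_0$.

The space $R_{-1}\oplus R_1$ has dimension four, so it contains $R_0$. All its forms vanish on the sequence $y\in V_0$ with $y_0=x_0$. But row 0 takes the value $x_1\wedge x_0\ne0$ on this sequence. This is a contradiction.

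*Step 2: if $x$ lies in no $V_i$, then no two consecutive terms of $x$ vanish, and all terms lie on one line.*

Consider a run of zeros:
$$x_a\ne0,\qquad x_{a+1}=\dots=x_{b-1}=0,\qquad x_b\ne0,\qquad b\ge a+2.$$
Since $x$ is nonzero on at least two residue classes, $b+1\le a+m$. Put $G=V_{a+1}+\dots+V_{b-1}$. Every $y\in G$ has $y_a=y_b=y_{b+1}=0$.

So the two-dimensional space $R_b$ vanishes on $G$, and the restriction of $\sum R_i$ to $G$ has dimension at most two. On $G$, rows $a$ and $b-1$ are
$$x_a\wedge y_{a+1}\qquad\text{and}\qquad x_b\wedge y_{b-1}.$$
Together they have rank four if $b>a+2$. They have rank three if $b=a+2$ and $x_a,x_b$ are independent. Hence $b=a+2$ and $Kx_a=Kx_b$. Together with Step 1, this proves the claim.

*Step 3: if $x$ lies in no $V_i$, then $m=3$.*

The line $L$ from Step 2 is invariant under $N$, because $x_{i+m}=Nx_i$. So $\chi_T$ has a root in $K$, and $3\mid m$. By Step 2 every row is nonzero. If $m\ge6$, rows $0,2,4$ involve disjoint sets of variables, which gives $\operatorname{rk}(x)\ge6$. Hence $m=3$.

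For $m=3$, the map $N$ has three distinct eigenvalues, so there are three possible lines $L$. For each of them, the space $\widetilde L\subseteq\widetilde V$ of sequences with all terms in $L$ has dimension three.

*Step 4: conclusion.*

The set $\{x:\operatorname{rk}(x)\le4\}$ is thus covered by the $V_i$ and, if $m=3$, the three spaces $\widetilde L$. These are at most $m+3\le q$ subspaces, each of dimension three. A nonzero finite $K$-space is not a union of $q$ or fewer proper subspaces. So any three-dimensional space on which $\operatorname{rk}\le4$ is one of those listed.

It remains to exclude $\widetilde L$ when $m=3$. Each $p_i$ is a nonzero linear function of $x\in\widetilde L$, so we can choose $x\in\widetilde L$ with $p_0,p_1,p_2$ all nonzero. Then $\widetilde B(x,y)=0$ implies
$$y_i\equiv\kappa_iy_{i+1}\pmod L\qquad(i=0,1,2),$$
for scalars $\kappa_i$ depending only on $x$. Since $y_3=Ny_0$, the class of $y_0$ modulo $L$ determines the classes of $y_2$ and $y_1$, and it satisfies
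$$y_0\equiv\kappa_0\kappa_1\kappa_2\,Ny_0\pmod L.$$
As $N$ is not scalar on $V/L$, this class lies in a fixed space of dimension at most one. So the kernel of $\widetilde B(x,\cdot)$ has dimension at most $3+1$, and $\operatorname{rk}(x)\ge9-4=5$. ∎

**Proposition 9.** Let $m\geq 3$, and let $(A,C)$ be an isomorphism between the polar forms of two APN functions $F_{T,v,w}$ and $F_{T',v',w'}$. Then $A$ is semilinear over $K$.

*Proof.* Form $\widetilde V$ from $T$ and $\widetilde V'$ from $T'$. The $K$-linear bijection $\widetilde A=1\otimes A$ preserves $\operatorname{rk}$. By Proposition 8, it maps the spaces $V_k$ bijectively onto the spaces $V'_j$, in some order.

Write $A=\sum_{k=0}^{m-1}A_kT^k$ with each $A_k$ linear over $K$. Then
$$(\widetilde Ax)_0=\sum_{k=0}^{m-1}A_kx_k,$$
since both sides are $K$-linear and agree on the spanning sequences $(T^iz)_i$. Hence $A_k=0$ unless $\widetilde AV_k=V'_0$, and this holds for exactly one $k$. ∎

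## 5. The classification

**Proposition 10.** Under the hypotheses of Theorem 2, the isomorphisms from $B$ to $B'$ are exactly the pairs $(A,\kappa\,\Lambda^2A)$, where $\kappa\in K^*$, $A$ is a $\rho$-semilinear bijection for some $\rho$, and
$$T'=\kappa\,ATA^{-1},\qquad v'=\kappa v^\rho,\qquad w'=\kappa^{-1}w^\rho.\tag{9}$$

*Proof.* Substitution in (5) shows that these pairs are isomorphisms.

Conversely, let $(A,C)$ be an isomorphism. By Proposition 9, $A$ is $\rho$-semilinear for some $\rho$. The map $T_1=ATA^{-1}$ is normalised and $\sigma$-semilinear. The polar form $B_1$ of $F_{T_1,v^\rho,w^\rho}$ satisfies $B_1(Ax,Ay)=(\Lambda^2A)B(x,y)$. Therefore
$$B'=D\circ B_1,\qquad D=C\,(\Lambda^2A)^{-1}.$$

Write $D=\sum_{k=-1}^{m-2}D_k(\Lambda^2T_1)^k$ with each $D_k$ linear over $K$. The $k$-th summand contributes to $D\circ B_1$ components of the four types
$$(\sigma^k,\sigma^{k+1}),\quad(\sigma^{k+1},\sigma^k),\quad(\sigma^k,\sigma^k),\quad(\sigma^{k+1},\sigma^{k+1}).$$
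Since $\sigma^2\ne1$, the component of $D\circ B_1$ of type $(\sigma^k,\sigma^{k+1})$ is exactly
$$D_k(T_1^kx\wedge T_1^{k+1}y).$$
This is nonzero if $D_k\ne0$.

The only components of $B'$ with two different automorphisms are $x\wedge T'y$, of type $(1,\sigma')$, and $T'x\wedge y$, of type $(\sigma',1)$. So $D_k\ne0$ requires either $k=-1$ and $\sigma'=\sigma^{-1}$, or $k=0$ and $\sigma'=\sigma$. As $D\neq0$ and $\sigma\ne\sigma^{-1}$, exactly one of these cases occurs.

In the first case, $D_{-1}(T_1^{-1}x\wedge y)=T'x\wedge y$. Taking $x=T_1y$ shows that every nonzero vector is an eigenvector of the linear map $T'T_1$. So $T'$ is a scalar multiple of $T_1^{-1}$. By Lemma 7(3) this is impossible, since $T'$ is normalised and $T_1^{-1}$ is not.

In the second case, $D=D_0$ and $D(x\wedge T_1y)=x\wedge T'y$. Taking $x=T_1y$ shows in the same way that $T'=\kappa T_1$ for some $\kappa\in K^*$. It follows that $D=\kappa$. The components of types $(1,1)$ and $(\sigma,\sigma)$ now give $v'=\kappa v^\rho$ and $\kappa^2w'=\kappa w^\rho$. ∎

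We use two theorems of Yoshiara.

- Two quadratic APN functions are CCZ-equivalent if and only if they are EA-equivalent [11].
- A quadratic APN function that is CCZ-equivalent to a power function is EA-equivalent to a Gold function $x^{2^i+1}$ [12].

Two quadratic functions are EA-equivalent exactly when their polar forms are isomorphic. This is because translations and added affine maps do not change the polar form, and a function with zero polar form is affine.

**Proof of Theorem 2.** By [11] and Proposition 10, CCZ-equivalence implies $\sigma'=\sigma$ and (4).

Conversely, suppose that $\sigma'=\sigma$ and that $(\kappa,\rho)$ satisfies (4). Choose any $\rho$-semilinear bijection $g$. The maps $gTg^{-1}$ and $\kappa^{-1}T'$ are both normalised and $\sigma$-semilinear. By Lemma 7, exactly seven elements of $\mathrm{GL}(V)$ conjugate the first to the second. So exactly seven $\rho$-semilinear maps $A$ satisfy (9), and the functions are equivalent.

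To count the classes, note that there are $\varphi(m)$ choices for $\sigma$. Under (4), the pairs with $vw=0$ form three orbits, represented by $(0,0)$, $(1,0)$ and $(0,1)$. The remaining orbits correspond, through the product $vw$, to the orbits of $\operatorname{Aut}K$ on $K\setminus\{0,1\}$. By Burnside's lemma there are
$$\frac1m\sum_{d\mid m}\varphi(d)2^{m/d}-2$$
of these. This gives $M(m)$ classes in total.

The same argument shows that $B$ has seven automorphisms for each pair $(\kappa,\rho)$ fixing $(v,w)$. Hence
$$|\operatorname{Aut}B|=\begin{cases}7m(q-1)&\text{if }v=w=0,\\ 7m&\text{if exactly one of }v,w\text{ is zero},\\ 7\,[K:\mathbb F_2(vw)]&\text{if }vw\ne0.\end{cases}$$
The polar form of a Gold function on $E$ has at least $q^3-1$ automorphisms, given by multiplications. For $m\ge3$ we have $q^3-1>7m(q-1)$. By [12], none of our classes contains a power function. ∎

**Proof of Corollary 4.** Take $T$ as in (6).

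(1) The automorphism of $T$ generates $\operatorname{Aut}K$ exactly when $\gcd(s,m)=1$. Assume this, and put $d=\gcd(m+s,3m)=\gcd(m+s,3)$. The map $T$ is bijective exactly when $u\ne0$. In that case, $Tx=x$ has a nonzero solution exactly when $u$ is a $(2^d-1)$-th power. So $T$ is admissible if and only if $d=3$ and $u$ is not a seventh power. Now apply Theorem 1.

(2) Since $3\nmid m$, every generator of $\operatorname{Aut}K$ arises from some $s$ with $3\mid m+s$ and $\gcd(s,3m)=1$. For such an $s$, the map $x\mapsto x^{2^{m+s}}$ generates $\operatorname{Gal}(E/\mathbb F_8)$. So $T^m$ is multiplication by the norm of $u^q$ over $\mathbb F_8$.

Replacing a primitive $u$ by $u^{-1}$ inverts this norm, so one of the two choices makes $T$ normalised. Thus all $M(m)$ classes occur. The statement for fixed $s,u$ follows from Theorem 2 and (3), since the relation (4) is unchanged by swapping the two coordinates. ∎

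**Remark.** For fixed $s$ and $u$, the four patterns of vanishing of $(v,w)$ give pairwise inequivalent functions. This proves for all $m\ge4$ with $3\nmid m$ what was computed in [2] for $m=4$. However, $T^{-1}$ is again of the form (6), with $s$ replaced by $m-s$ modulo $3m$ and with another primitive $u$. So by (3), the two trinomial families of [2] (Families 5 and 6 there) give the same CCZ-classes once $s$ and $u$ are allowed to vary.

## 6. Proof of Theorem 5

After the substitution $X=x^{2^s}$, the map in question becomes $\mu X+X^{2^m}+X^{2^{-s}}$. By Dickson's criterion [10], a map $\sum a_iX^{2^i}$ permutes $\mathbb F_{2^n}$ if and only if the matrix $(a_{k-j}^{2^j})_{j,k\in\mathbb Z/n}$ is nonsingular.

Here this matrix has $\mu^{2^j}$ in position $(j,j)$, ones in positions $(j,j+m)$ and $(j,j-s)$, and zeros elsewhere. For $J\subseteq\mathbb Z/n$, put $e(J)=\sum_{j\in J}2^j$, using representatives $0\le j<n$. The determinant is
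$$\Delta(\mu)=\sum_{J\subseteq\mathbb Z/n}c_J\,\mu^{e(J)},$$
where $c_J\in\mathbb F_2$ is the parity of the number of permutations $\pi$ of the complement $J^c$ with $\pi(j)-j\in\{m,-s\}$ for all $j\in J^c$.

Partition $\mathbb Z/n$ into the $m$ three-element *blocks*
$$Z_i=\{j:j\equiv-is\pmod m\},\qquad i\in\mathbb Z/m.$$
A step $+m$ rotates a block, and a step $-s$ leads from $Z_i$ to $Z_{i+1}$. So every cycle of such a permutation either is a block or meets every block.

Construct a walk $\Gamma$ starting at $0$ as follows.

1. Take one step $-s$, then $h$ steps $+m$, where $h\in\{0,1,2\}$.
2. For each $i=2,\dots,m-1$, take one step $-s$, then two steps $+m$.
3. Take a final step $-s$.

The total displacement is $m(h+2(m-2)-s)$. Choose $h$ so that this is divisible by $3m$. Then $\Gamma$ is a cycle. Let $J$ be the complement of its vertex set. We have $J^c\cap Z_0=\{0\}$, and $J\cap Z_2=\varnothing$ because $m\ge3$.

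*We have $c_J=1$.* Let $\pi$ be a permutation of $J^c$ with the allowed steps. Its cycle through $0$ is not a block, so it meets every block. Any other cycle would avoid $Z_0$ and hence be a whole block, which is impossible. So $\pi$ is a single cycle. It visits $Z_0$ once, so it enters each block once, and it takes $|J^c\cap Z_i|-1$ steps inside $Z_i$. Thus $\pi=\Gamma$.

*We have $c_{J\cup Z_2}=0$.* In any allowed permutation of the complement of $J\cup Z_2$, the cycle through $0$ would have to meet $Z_2$. So there is no such permutation.

Now suppose the theorem is false, so that $\Delta(\mu)=0$ whenever $\operatorname{Nm}(\mu)\ne1$. Since $\mu^{e(Z_2)}$ is a power of $\operatorname{Nm}(\mu)$, it follows that
$$\Delta(\mu)=\mu^{e(Z_2)}\Delta(\mu)\qquad\text{for all }\mu\in E^*.$$
The characters $\mu\mapsto\mu^{e(I)}$ of $E^*$ are distinct, except that $I=\varnothing$ and $I=\mathbb Z/n$ give the same one. Both $J$ and $J\cup Z_2$ are nonempty proper subsets. By linear independence of characters, we may compare the coefficients of $\mu^{e(J\cup Z_2)}$ on the two sides. This gives $c_{J\cup Z_2}=c_J$, a contradiction. ∎
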